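# Thermal granular convection without an inelasticity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hydrodynamic theory of thermal granular convection is extended from a base of fixed temperature to a rapidly vibrating base. An exact long-wave instability criterion is obtained for arbitrary Froude and Knudsen numbers. It shows that a wide vibrated layer can convect at arbitrarily small inelasticity, where the Schwarzschild criterion predicts stability. The critical inelasticity is found in closed form and falls as the inverse square of the width. A long-wave expansion gives convection cells of finite amplitude, which in a tall box appear through a subcritical bifurcation.

---

Water stays at rest until it is heated strongly enough, however wide the pan. Does a layer of shaken grains stay at rest until its collisions are inelastic enough? The existing theory says that it does. Buoyancy-driven granular convection was seen in simulations [1] and in experiment [2]. He, Meerson and Doolen [3] formulated its hydrodynamics and found numerically a supercritical bifurcation at a finite inelasticity. Khain and Meerson [4] computed the threshold of an infinite layer. They argued that convection requires the entropy to decrease with height somewhere, which is the Schwarzschild criterion. Dense beds were treated in Refs. [5,6], and Ref. [6] found subcritical as well as supercritical onsets. Convection without a threshold is known when dissipative side walls force it [7].

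The theories [3–6] prescribe the temperature of the base, whereas experiments vibrate it. The authors of Ref. [3] left this case open, expecting no qualitative change. There are reasons to look again. At zero gravity a driven granular gas separates laterally into static phases because of a negative compressibility [8–11]. Reference [10] anticipated that this instability survives gravity, pointing to the clustering seen in simulations of wide vibrated beds [12]. Vibrated grains also gather on one side of a partition [13,14]. Our objective is to solve the vibrated problem under gravity, with no partition and with elastic side walls.

The argument runs as follows. We first reduce the long-wave stability problem to the sign of one static derivative. We evaluate this sign for a tall box at any heat loss, and find that the Schwarzschild criterion is not necessary for convection. We then obtain the onset in a wide box of any height, proving both instability above it and stability below it. Finally, we construct the steady convection cells. The linear results are exact consequences of the hydrodynamic equations. The nonlinear results are the leading order of a systematic expansion, whose remainder we do not estimate.

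Consider a dilute gas of nearly elastic disks of unit mass and diameter $d$, with restitution coefficient $1-2q$, in a box of height $L_y$ and width $L_x=\Delta L_y$. In the scaled variables of Ref. [3],

$$\frac{dn}{dt}+n\nabla\cdot\mathbf v=0,\qquad n\frac{d\mathbf v}{dt}=-\nabla p+\nabla\cdot\mathbf S-Fn\,\mathbf e_y, \tag{1}$$

$$n\frac{dT}{dt}+p\nabla\cdot\mathbf v=K\nabla\cdot(T^{1/2}\nabla T)-KRn^2T^{3/2}+\mathbf S:\nabla\mathbf v. \tag{2}$$

Here $p=nT$, $\mathbf S=\eta(\nabla\mathbf v+\nabla\mathbf v^{T}-\mathbf I\,\nabla\cdot\mathbf v)$ and $\eta=KT^{1/2}/4$. The Froude number is $F=gL_y/T_0$, the Knudsen number is $K=2\pi^{-1/2}(dL_y\bar n)^{-1}$, and the heat loss parameter is $R=8q/K^2$. The mean density $\bar n$ is the unit of $n$. We have restored the viscous heating. It drops out of the linear theory but matters at finite amplitude.

All walls are impermeable. The lid and the side walls are insulating and stress-free. The base is either stress-free ("slip", as in Ref. [3]) or no-slip. It supplies the energy flux

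$$-KT^{1/2}\partial_yT=J=j\,pT^{-s}\qquad (y=0), \tag{3}$$

where the constant $j$ is set by the vibration. A sinusoidal vibration gives $s=1/2$ [15], and a sawtooth gives $s=0$ [13]. The thermal base is the limit $s\to\infty$. We take for $T_0$ the base temperature of the static state. This state is then identical to that of Ref. [3] at the same $F$ and $R$, and only its perturbations differ.

We shall need static states with a variable column mass $N=\langle n\rangle$, where $\langle\cdot\rangle=\int_0^1dy$. As in Ref. [3], the static problem is linear in $Y=T^{1/2}$. Put $a=(R/2)^{1/2}$ and $z=ap/F$, so that $F\,dy=-Y^2dz/z$. With $z_0$ at the base and $z_1$ at the lid,

$$Y_{zz}+\frac{Y_z}{z}=Y,\qquad Y_z(z_1)=0,\qquad Y^{2s}Y_z\big|_{z_0}=\frac{j}{2Ka}, \tag{4}$$

$$z_0-z_1=aN,\qquad \int_{z_1}^{z_0}Y^2\frac{dz}{z}=F. \tag{5}$$

The reference state has $N=1$ and $Y(z_0)=1$. Since $Y$ increases with $z$, we have $z_1/z_0\le e^{-F}$ and $zY_z\le Y(z^2-z_1^2)/2$. Hence $-T_y=2FzY_z/Y\le (FR/2)\coth(F/2)$. The entropy $\ln(T/n)$ has gradient $(2T_y+F)/T$, so the state is Schwarzschild-stable whenever

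$$R<\tanh(F/2). \tag{6}$$

The lateral force transmitted above the height $y$, and its total, are

$$Q(y)=\int_y^1p\,dy'=\frac1a\int_{z_1}^{z}Y^2dz',\qquad \Pi=Q(0). \tag{7}$$

We call a static state *regular* if the linearized static equations have a unique solution for given $\delta N$. The symbol $\partial_N$ denotes this variation at fixed $y,F,K,R$ and $j$.

Now take perturbations $\delta n$, $\delta T=\theta$ and $v_y=w$ proportional to $e^{\sigma t}\cos kx$, with $v_x=Ue^{\sigma t}\sin kx$. The box admits integer multiples of $k=\pi/\Delta$. With $V=kU$, and primes for $y$-derivatives,

$$\begin{aligned}
&\sigma\,\delta n+nV+(nw)'=0,\\
&\sigma nV=k^2\delta p-k^2\eta(V-w')+[\eta(V'-k^2w)]',\\
&\sigma nw=-\delta p'-F\delta n+\eta(V'-k^2w)-[\eta(V-w')]',\\
&\sigma n\theta+nT'w+p(V+w')=K(\partial_y^2-k^2)(T^{1/2}\theta)-KR\,\delta(n^2T^{3/2}).
\end{aligned} \tag{8}$$

Wherever $p+\eta\sigma\neq0$, this is a nonsingular sixth-order system, analytic in $\sigma$, $k^2$ and $R$.

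Replace, for a moment, the tangential condition at the base by the normalization $\langle\delta n\rangle=1$. At $\sigma=k=0$ the second equation and the lid condition make $V$ constant. The first equation then gives $V=w=0$, and what remains is the static variation $\partial_N$. For a regular state the modified problem is thus uniquely solvable. Its solution is analytic nearby, with $V,w=O(\epsilon)$, where $\epsilon=|\sigma|+k^2$. Integrating the first two equations gives

$$\langle nV\rangle=-\sigma,\qquad \eta V'=k^2\partial_NQ-\sigma\int_y^1nV\,dy'+O(k^2\epsilon). \tag{9}$$

We now restore the omitted condition. For slip, $V'(0)=0$. For no-slip, $V(0)=0$, so that $\langle nV\rangle=\langle\mu V'\rangle$ with $\mu=\int_y^1n\,dy'$. The two dispersion relations are

$$\sigma^2=-k^2[\partial_N\Pi+O(\epsilon)]\quad\text{(slip)},\qquad \sigma=-k^2\Big\langle\frac{\mu}{\eta}\,\partial_NQ\Big\rangle+O(\epsilon^2)\quad\text{(no-slip)}. \tag{10}$$

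*A regular static state therefore has a real positive eigenvalue in every sufficiently wide box if $\partial_N\Pi<0$ (slip) or $\langle\mu\,\partial_NQ/\eta\rangle<0$ (no-slip).* Neither sign depends on $K$. The first condition carries the negative compressibility of Refs. [8–11] over to finite gravity.

Let us evaluate these signs for a tall box, $F\gg1$. We fix any $R_{\max}$; the estimates below are uniform in $0<R\le R_{\max}$. Since $1/\cosh a\le Y\le1$, Eq. (5) gives $F\le\ln(z_0/z_1)\le F\cosh^2a$. A change of $N$ shifts the end points and changes the profile by

$$\delta Y=\alpha Y-\delta z_1Z,\qquad Z=z_1Y^2(z_1)\,Y\int_{z_1}^z\frac{dz'}{z'Y^2}=O(z_1F).$$

The base condition in Eq. (4) gives $\alpha=-\Lambda\,\delta z_0+O(Fe^{-F}/a)\,\delta z_1$, where

$$\Lambda=\frac{2s\lambda+1/\lambda-1/z_0}{2s+1},\qquad \lambda=Y_z(z_0). \tag{11}$$

The height condition in Eq. (5) gives

$$Y^2(z_1)\frac{\delta z_1}{z_1}=\frac{\delta z_0}{z_0}+\int_{z_1}^{z_0}\delta(Y^2)\frac{dz}{z},$$

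so $\delta z_1=O(Fe^{-F})\,\delta z_0$. The state is therefore regular, and $\delta z_0=a\,\delta N[1+O(Fe^{-F})]$. We vary Eq. (7), finding the shift of $z$ at fixed $y$ from $Fy=\int_z^{z_0}Y^2dz'/z'$. The result is

$$\partial_NQ=\frac za-2\Lambda\int_0^a\min\Big(1,\frac z{z'}\Big)Y^2(z')\,dz'+O(Fe^{-F}). \tag{12}$$

To this accuracy $z_0=a$, $Y=I_0(z)/I_0(a)$ and $\lambda=I_1(a)/I_0(a)$, where $I_0$ and $I_1$ are modified Bessel functions. In the limit $F\to\infty$, the inequality $\min(1,z/z')\ge z/a$ gives

$$\partial_NQ\le\frac za\,\partial_N\Pi,\qquad \partial_N\Pi=1-\frac{2\Lambda}{I_0^2(a)}\int_0^aI_0^2\,dz. \tag{13}$$

The last expression is negative for all $a>0$ if $0\le s\le1/2$. To see this, note two properties of $\lambda(z)=I_1/I_0$:

- It increases, since its derivative is the variance of $\cos\vartheta$ under the weight $e^{z\cos\vartheta}$.
- The ratio $\lambda/z=\sum_i2/(z^2+\zeta_i^2)$ decreases, where $\zeta_i$ are the positive zeros of $J_0$.

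Hence $\psi=(I_0I_1)_z/I_0^2=1+\lambda^2-\lambda/z$ increases, and

$$I_0(a)I_1(a)=\int_0^a\psi I_0^2\,dz<\psi(a)\int_0^aI_0^2\,dz. \tag{14}$$

For $s=1/2$ we have $2\Lambda=\psi/\lambda$, so Eq. (14) says that $\partial_N\Pi<0$. Lowering $s$ only increases $\Lambda$, because $1/\lambda-1/z-\lambda=\lambda_z/\lambda>0$.

As $R\to0$, $\partial_N\Pi\to(2s-1)/(2s+1)$. For $s=1/2$ this limit vanishes, and $\partial_N\Pi=-5R/24+O(R^2)$. In that case $\partial_NQ\to(z/a)\ln(z/a)$, which is still negative. Including the error in Eq. (12), we reach the following conclusion.

*Let $0\le s\le1/2$, and let $F$ exceed a constant depending on $s$ and $R_{\max}$. Then, for every $K$ and every $0<R\le R_{\max}$, all sufficiently wide boxes are unstable. The one exception is $s=1/2$ with a slip base, where we also require $R>CFe^{-F}$ for a constant $C$.*

These ranges reach far into the Schwarzschild-stable region (6). For a thermal base, by contrast, $\Lambda=\lambda$ and $\partial_N\Pi\to1$ as $R\to0$, so long waves show no such instability.

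The mechanism is that of Eggers' demon [13], acting without a wall. At small $R$ the temperature of a tall column scales as $N^{-2/(2s+1)}$. A heavier column is colder and shorter, so the pressure high above it is lower and gas flows toward it. The Schwarzschild argument misses this effect because it discards all terms proportional to $K$, including the driving and the cooling.

We now find the onset in a wide box, for arbitrary fixed $F$ and $K$. At small $R$ each column is nearly isothermal. With $f=F/T$,

$$\Pi=NT,\qquad Q=\Pi M,\qquad M=\frac{e^{-fy}-e^{-f}}{1-e^{-f}},\qquad G\equiv-f\partial_fM\ge0. \tag{15}$$

To first order in $R$, the supply (3) exceeds the collisional loss $J_c=KR\langle n^2T^{3/2}\rangle$ by

$$J-J_c=\frac{KR\,\Pi f}{2(1-e^{-f})}\Big[(1+e^{-F})T^{-s}-(1+e^{-f})\Pi T^{-1/2}\Big]. \tag{16}$$

Let $\bar y=\langle ny\rangle/N$. Since $\int_y^1n(y'-\bar y)\,dy'=NG/f$, any lateral flow $u(y)$ carries the energy flux

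$$\langle nu(2T+Fy)\rangle=(2T+F\bar y)\langle nu\rangle+\Pi\langle Gu'\rangle. \tag{17}$$

We define

$$\beta=\begin{cases}0&\text{(slip)}\\ \langle MG\rangle/\langle M^2\rangle&\text{(no-slip),}\end{cases}\qquad \Gamma=\langle(G-\beta M)^2\rangle, \tag{18}$$

and, at $T=1$,

$$\chi_0=\frac12-s-\frac{F}{e^F+1},\qquad \chi=\chi_0+\beta,\qquad \gamma=\frac{KRF}{2}\coth\frac F2,\qquad \kappa=K+\frac{4\Gamma}{K}.$$

We also need the specific heat $c_p=d(2T+F\bar y)/dT>2$.

Return to Eqs. (8). This time omit both the tangential and the thermal conditions at the base, and prescribe $\delta N$ and $\theta(0)=\theta_0$. At $\sigma=k=R=0$ the unique solution is a change of the isothermal column (15), with $\delta\Pi=\delta N+\theta_0$ and $\delta Q=M\delta\Pi+G\theta_0$. The solution is again analytic nearby, now in $\epsilon=|\sigma|+k^2+R$. Equations (8) imply the exact energy balance

$$\sigma\langle\delta p+Fy\,\delta n\rangle+\langle(2T+Fy)nV\rangle+Kk^2\langle T^{1/2}\theta\rangle=\delta J-\delta J_c.$$

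By Eqs. (16) and (17), the thermal condition becomes

$$\sigma(c_p\theta_0-\delta\Pi)+\frac{k^2}{\eta}\langle G\,\delta Q\rangle+Kk^2\theta_0=\gamma(\chi_0\theta_0-\delta\Pi)+O(\epsilon^2). \tag{19}$$

The tangential condition becomes, as in Eq. (9),

$$\sigma^2\delta N+k^2[\delta\Pi+O(\epsilon)]=0\quad\text{(slip)},\qquad \sigma\,\delta N+\frac{k^2}{\eta}\langle M\delta Q\rangle=O(\epsilon^2)\quad\text{(no-slip)}. \tag{20}$$

Let $k\to0$ with $R/k^2$ bounded. For no-slip, the determinant of Eqs. (19) and (20) has two small roots. To leading order they obey

$$(c_p-1)\sigma^2+b\sigma+\frac{k^2}{\eta}\langle M^2\rangle(\kappa k^2-\gamma\chi)=0, \tag{21}$$

where $b=(k^2/\eta)\langle c_pM^2+2MG+G^2\rangle+Kk^2+\gamma(1-\chi_0)>0$.

For slip there are three small roots. One is real:

$$c_p\sigma=\gamma\chi-\kappa k^2+o(k^2). \tag{22}$$

The other two are sound waves, $\sigma\simeq\pm ik[c_p/(c_p-1)]^{1/2}$. At $R=0$ viscosity and conduction damp them at a rate of order $k^2$. A nonzero $R$ adds the damping $\gamma(c_p-\chi_0)/[2c_p(c_p-1)]+o(k^2)$, which is positive. At $k=0$, where $\delta N=0$, the only small root is $\sigma\simeq-\gamma(1-\chi_0)/(c_p-1)<0$.

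For either base, then, one real root crosses zero at $\gamma\chi=\kappa k^2$, and the other small roots are damped.

It remains to exclude all other eigenvalues with $\mathrm{Re}\,\sigma\ge0$ at small $R$. Write $\delta n=n\rho$, and use $L^2$ norms in $y$, with $\nabla=(k,\partial_y)$:

$$\mathcal E_0=\|\rho\|^2+\|\theta\|^2+\|\mathbf v\|^2,\qquad \mathcal E_1=\|\nabla\theta\|^2+\|\nabla\mathbf v\|^2,\qquad \mathcal E=\mathcal E_0+\mathcal E_1.$$

Multiply the continuity, momentum and heat equations by $T\rho^*$, $\mathbf v^*$ and $\theta^*/T$, integrate, and add the real parts. The pressure terms cancel. The viscous term controls $\|\nabla\mathbf v\|^2$ because $w=0$ at both plates. Since $T'$ and $J$ are $O(R)$,

$$\mathcal E_1\le CR\,\big(\mathcal E+|\rho(0)\theta(0)|\big).$$

To bound the boundary term, consider the normal stress $\Sigma=\delta p+\eta(V-w')$. At the base it equals $(p+\eta\sigma)\rho+n\theta+2\eta V$. The third of Eqs. (8) gives $\|\Sigma'\|\le C(1+k+|\sigma|)\mathcal E^{1/2}$. The trace inequality $|\phi(0)|^2\le\|\phi\|^2+2\|\phi\|\|\phi'\|$ then yields

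$$|\rho(0)|^2\le C(1+k)\mathcal E,\qquad |\theta(0)|^2\le C\mathcal E/(1+k).$$

Thus $\mathcal E_1\le CR\,\mathcal E$. There are three cases.

1. For large $|\sigma|$, the same three integrals give $|\sigma|\mathcal E_0\le C\mathcal E$. Hence $\mathcal E\le C\mathcal E_1$, and the perturbation vanishes.
2. For bounded $\sigma$ and large $k$, we have $\|\mathbf v\|^2+\|\theta\|^2\le\mathcal E_1/k^2$. The momentum equation and Nečas' inequality [16] give $\|\delta p\|\le C(\mathcal E_1^{1/2}+\|\rho\|/k)$. Again $\mathcal E\le C\mathcal E_1$, and the perturbation vanishes.
3. On the remaining compact set of $(\sigma,k)$, the case $R=0$ forces $\mathcal E_1=0$ and leaves only $\sigma=k=0$. By continuity of the characteristic determinant, only the small roots found above can be unstable at small $R$.

*If $\chi>0$, the onset in a box with $\Delta\to\infty$ is therefore non-oscillatory and occurs at*

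$$\boxed{\,q_c=\frac{K^2R_c}{8}=\frac{\pi^2}{\Delta^2}\,\frac{(K^2+4\Gamma)\tanh(F/2)}{4F\chi}\,[1+o(1)].} \tag{23}$$

*The static state has no growing mode below this value. It is unstable from this value up to a value of $R$ that does not depend on $\Delta$.* For the last statement, choose the box harmonic for which $\gamma\chi/(\kappa k^2)$ lies between $1+\delta$ and $4(1+\delta)$, with any fixed $\delta>0$.

For a sawtooth, $\chi>0$ at every $F$ and for both bases, since $e^F+1>2F$ and $\beta\ge0$. For a sinusoidal vibration and a no-slip base, use $\beta=-(f/2)\,\partial_f\ln\langle M^2\rangle$. With $E=e^{-F}$,

$$\chi=\frac12+\frac{2FE^2}{1-E^2}-\frac{2FE(1-E-FE)}{1-4E+3E^2+2FE^2}. \tag{24}$$

For $F\ge3$ this exceeds $1/2-2F/(e^F-3)$, which is positive. A sinusoidal vibration with slip has $\chi<0$; there the instability needs the small but finite $R$ found after Eq. (14).

The term $4\Gamma/K$ in $\kappa$ is heat carried by the convection cell itself, as in Taylor dispersion [17]. It dominates at small $K$, so that $q_c$ becomes independent of the Knudsen number. For $1\ll F\ll K^{-2}$ we have $\Gamma=1/(4F)$ for slip and $\Gamma=1/(8F)$, $\beta=1/2$ for no-slip. In terms of the scale height $H=T_0/g$,

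$$q_c=\frac{\pi^2H^2}{2L_x^2}\quad\text{(sawtooth, slip)},\qquad q_c=\frac{\pi^2H^2}{4L_x^2}\quad\text{(sinusoidal, no-slip)}. \tag{25}$$

What kind of flow appears? We seek steady solutions of Eqs. (1)–(3) for $R\to0$, with

$$\partial_x=O(R^{1/2}),\qquad u\equiv v_x=O(R^{1/2}),\qquad v_y=O(R),$$

and with lateral temperature variations of order one. At leading order each column has the form (15), with $T=T(x)$. Inertia is smaller than the viscous force by a factor of order $R$, so $\eta u'=-\partial_xQ$, and the net mass flux $\langle nu\rangle$ vanishes.

For slip, $u'(0)=0$ makes $\Pi$ constant. For no-slip, the zero mass flux reads $\langle M\partial_xQ\rangle=0$, which makes $\Pi^2\langle M^2\rangle$ constant. In both cases

$$\eta u'=-\Pi(G-\beta M)\,T_x/T. \tag{26}$$

The fluxes of kinetic energy and of viscous work are $O(R^{3/2})$ and can be dropped. By Eq. (17), the balance of total energy is

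$$\frac{d}{dx}\Big[\Big(KT^{1/2}+\frac{4\Pi^2\Gamma(f)}{KT^{3/2}}\Big)T_x\Big]+J-J_c=0, \tag{27}$$

with $J-J_c$ given by Eq. (16). The side walls require $T_x=0$, and the lateral average of $\Pi/T$ must be 1. Linearizing Eq. (27) reproduces Eq. (23).

For $1\ll F\ll K^{-2}$, a sawtooth drive and a slip base, Eq. (27) becomes

$$Y_{xx}=\frac{2qF^2}{\Pi}\Big(\frac{\Pi}{Y^3}-\frac1{Y^2}\Big). \tag{28}$$

This is the radial equation of the Kepler problem, with $x$ as time. Its single-cell solution with unit mean mass is

$$Y=\sqrt{1-e^2}\,(1-e\cos\xi),\qquad \frac{\pi x}{\Delta}=\xi-e\sin\xi,\qquad \Pi=(1-e^2)^{3/2}, \tag{29}$$

where the eccentricity $0\le e<1$ measures the amplitude. Substitution into Eq. (28) gives the whole bifurcation curve:

$$q/q_c=(1-e^2)^3. \tag{30}$$

The velocity follows from Eq. (26):

$$u=\frac{8\Pi Y_x}{KF}\Big[(1+fy)e^{-fy}-\frac34\Big]. \tag{31}$$

Gas rises on the hot side, crosses aloft to the cold heavy side, and returns along the base. By Eq. (30) this convection exists *below* the linear threshold. The bifurcation is subcritical, unlike the one found for the thermal base in Ref. [3].

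The same holds for a sinusoidal drive and a no-slip base. In the same limit $\Pi\propto1/Y$. In the lateral mass coordinate $m=\int_0^xN\,dx'$, which runs from 0 to $\Delta$, Eq. (27) reads

$$(\Pi^4)_{mm}=16qF^2\,\Pi(1-\Pi). \tag{32}$$

With $\Pi^4=1+X$ this is $X_{mm}=-4qF^2(X-X^2/8+X^3/32+\dots)$. An oscillation of amplitude $A$ has the relative frequency shift

$$\Big(\frac38\cdot\frac1{32}-\frac5{12}\cdot\frac1{64}\Big)A^2=\frac{A^2}{192}$$

[18]. Fitting half a period into the box gives $q/q_c=1-A^2/96+\dots$, which is again subcritical, though weakly.

Several conditions bear on an experimental test. Equation (3) assumes a vibration of high frequency and small amplitude, as discussed in Ref. [3]. The gas must be dilute, and the side walls nearly elastic [7]. Hydrodynamics holds up to the lid only if $Ke^F\ll1$; Eq. (23) is useful here because it needs no large $F$. In a tall box the new instability precedes the Schwarzschild threshold once $L_x\gg H/K$. The solution (29) fails as $e\to1$, so we do not describe the dense state that may follow a subcritical jump. The clustering reported in Ref. [12] is a natural candidate for that state, but we have made no quantitative comparison.

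In summary, the way in which the base supplies energy changes the onset of thermal granular convection qualitatively. With a vibrating base the critical inelasticity can vanish as the inverse square of the width, the Schwarzschild criterion is no longer necessary, and the bifurcation in a tall box is subcritical.

---

[1] R. Ramírez, D. Risso, and P. Cordero, Phys. Rev. Lett. **85**, 1230 (2000).

[2] R. D. Wildman, J. M. Huntley, and D. J. Parker, Phys. Rev. Lett. **86**, 3304 (2001).

[3] X. He, B. Meerson, and G. Doolen, Phys. Rev. E **65**, 030301(R) (2002).

[4] E. Khain and B. Meerson, Phys. Rev. E **67**, 021306 (2003).

[5] P. Eshuis *et al.*, Phys. Rev. Lett. **104**, 038001 (2010).

[6] P. Shukla, I. H. Ansari, D. van der Meer, D. Lohse, and M. Alam, J. Fluid Mech. **761**, 123 (2014).

[7] G. Pontuale, A. Gnoli, F. Vega Reyes, and A. Puglisi, Phys. Rev. Lett. **117**, 098006 (2016).

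[8] E. Livne, B. Meerson, and P. V. Sasorov, Phys. Rev. E **65**, 021302 (2002).

[9] J. J. Brey, M. J. Ruiz-Montero, F. Moreno, and R. García-Rojo, Phys. Rev. E **65**, 061302 (2002).

[10] E. Khain and B. Meerson, Phys. Rev. E **66**, 021306 (2002).

[11] M. Argentina, M. G. Clerc, and R. Soto, Phys. Rev. Lett. **89**, 044301 (2002).

[12] P. Sunthar and V. Kumaran, Phys. Rev. E **64**, 041303 (2001).

[13] J. Eggers, Phys. Rev. Lett. **83**, 5322 (1999).

[14] J. J. Brey, F. Moreno, R. García-Rojo, and M. J. Ruiz-Montero, Phys. Rev. E **65**, 011305 (2002).

[15] V. Kumaran, Phys. Rev. E **57**, 5660 (1998).

[16] A function $\phi$ of zero mean on a bounded Lipschitz domain obeys $\|\phi\|_{L^2}\le C\|\nabla\phi\|_{H^{-1}}$; see V. Girault and P.-A. Raviart, *Finite Element Methods for Navier–Stokes Equations* (Springer, 1986), Chap. I. We apply it on a rectangle of width between 1 and 2 that holds a whole number of half-wavelengths, so $C$ is independent of $k$.

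[17] G. I. Taylor, Proc. R. Soc. A **219**, 186 (1953). For the buoyancy-driven version see M. E. Erdogan and P. C. Chatwin, J. Fluid Mech. **29**, 465 (1967).

[18] For $\ddot X+X+c_2X^2+c_3X^3=0$ the frequency is $1+(3c_3/8-5c_2^2/12)A^2+\dots$; see L. D. Landau and E. M. Lifshitz, *Mechanics* (Pergamon, 1976), Sec. 28.
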